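\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Constacyclic symbol-pair codes: short proofs of the bounds and constructions of Chen, Lin and Liu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Lin and Liu (2016) proved three lower bounds on the minimum pair distance of constacyclic codes and constructed four families of MDS symbol-pair codes. Their treatment of repeated-root codes rests on the theory of Castagnoli {\it et al.} (1991) and on an enumeration of supports. We give short, self-contained proofs of all these results from two lemmas. The first counts the runs of zeros in a codeword. The second shows, by a single polynomial congruence, that a minimum weight codeword of a cyclic code of length $\ell p^e$ has equally many nonzero entries in all the residue classes modulo $\ell$ that it meets. As a by-product, we obtain an MDS $(3p,8)_p$-symbol-pair code for every prime $p\geq5$.
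\end{abstract}

\section{Introduction}
Let $\F_q$ be the field with $q$ elements and let $p$ be its characteristic. When a vector $c=(c_0,\dots,c_{n-1})\in\F_q^n$ passes through a symbol-pair read channel, one observes the overlapping pairs $(c_i,c_{i+1})$, with subscripts taken modulo $n$. The role of the Hamming weight $w_H(c)$ is then played by the {\it pair weight}
$$
w_p(c)=\big|\{\,0\leq i<n \mid (c_i,c_{i+1})\neq(0,0)\,\}\big|.
$$
The {\it minimum pair distance} $d_p=d_p(\C)$ of a nonzero linear code $\C$ is the least pair weight of a nonzero codeword. (As a subscript, $p$ stands for ``pair''.) By an $[n,k,d]$ code we mean a linear code of length $n$, dimension $k$ and minimum Hamming distance $d$.

This metric is due to Cassuto and Blaum \cite{Cassuto}. Chee {\it et al.} \cite[Theorem 2.1]{Chee} showed that a $q$-ary code $\C$ of length $n$ with $2\leq d_p\leq n$ satisfies the Singleton-type Bound
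\begin{equation}\label{singleton}
|\C|\leq q^{\,n-d_p+2}.
\end{equation}
A code attaining it is called an {\it MDS $(n,d_p)_q$-symbol-pair code}.

Lower bounds on $d_p$ were given in \cite{Cassuto} for simple-root cyclic codes, and by Kai {\it et al.} \cite{Kai} for simple-root constacyclic codes. Chen, Lin and Liu \cite{CLL} allowed repeated roots and found new MDS symbol-pair codes. Their method is to find the Hamming distance by the theorem of Castagnoli {\it et al.} \cite{Cast} and then to exclude the supports of small pair weight one at a time. It was taken up in later work such as \cite{MaLuo,TangLuo}; see Zhao \cite{Zhao} for recent progress on repeated-root codes.

The purpose of this paper is to give simpler proofs of the three main theorems of \cite{CLL}. We state them with the numbering of the arXiv version.

\begin{Theorem}[\cite{CLL}]\label{consta}
Suppose that a constacyclic code $\C$ over $\F_q$ has parameters $[n,k,d]$, where $2\leq d<n$.
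\begin{itemize}
\item[$(1)$] If $d=n-k+1$, then $d_p(\C)=d+1$. Otherwise $d_p(\C)\geq d+2$.
\item[$(2)$] We have $d_p(\C)\geq d+3$ whenever $k>1$ and $n-d\geq2k-1$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[\cite{CLL}]\label{repeated}
Put $n=\ell p^e$, where $\ell>1$, $\gcd(\ell,p)=1$ and $e\geq1$. Suppose that a nonzero cyclic code $\D$ over $\F_q$ has parameters $[n,k,d]$, where $d$ is prime and $d<n-k$. Then $d_p(\D)\geq d+3$ in each of the following cases:
\begin{itemize}
\item[$(1)$] $d>\ell$;
\item[$(2)$] $d>2$ and $x^\ell-1$ divides the generator polynomial of $\D$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[\cite{CLL}]\label{MDS}
There are cyclic MDS symbol-pair codes with the following parameters:
\begin{itemize}
\item[$(1)$] $(3p,7)_p$, for every prime $p\geq5$;
\item[$(2)$] $(3p,8)_p$, for every prime $p\equiv1\pmod 3$;
\item[$(3)$] $(3p,6)_p$, for every prime $p\geq5$;
\item[$(4)$] $(n,6)_q$, for every prime power $q\geq3$ and every divisor $n$ of $q^2-1$ with $n\geq q+4$.
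\end{itemize}
\end{Theorem}

Our proofs use only the generator polynomial, the Frobenius map and the Vandermonde determinant. We now compare them with the earlier ones and indicate what is borrowed.

Both parts of Theorem \ref{consta} are read off from the inequality $d_p\geq d+\lceil (n-d)/(k-1)\rceil$. It comes from the standard fact that a nonzero codeword has no $k$ consecutive zeros. Words with one run of zeros are treated by Li and Ge \cite[Proposition 7]{LiGe}, words with two runs are treated by this fact in \cite{CLL}, and related bounds appear in \cite{Zhu}. All we add is to sum over the runs, which removes the case distinctions.

The main simplification concerns Theorem \ref{repeated}. The only earlier proof we know, that of \cite{CLL}, extracts a factorization of $d$ from the proofs of \cite[Lemma 2 and Theorem 1]{Cast}. These depend in turn on the weight-retaining property of the polynomials $(x-1)^t$ \cite{MCJ}. We keep one idea of \cite{Cast}, namely to raise a remainder modulo $x^\ell-1$ to the power $p^e$. However, we multiply this power by a piece of the given codeword, where \cite{Cast} uses a power of $x^\ell-1$. The codeword is then compared with its own pieces, and nothing needs to be known about the weights of multiples of $(x-1)^t$.

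For Theorem \ref{MDS} we use the codes of \cite{CLL}, but we do not determine their Hamming distances, and we handle the three families of length $3p$ in one argument. The closest earlier argument is that of Zheng {\it et al.} \cite[Lemma 3.1]{Zheng}, who follow Luo {\it et al.} \cite{Luo} in sorting the words of a matrix-product code by the number of nonzero blocks. Those papers reach more lengths and fields, but need $q\equiv1\pmod3$ for their families of pair distance seven and eight with three blocks. We sort words in the same way. Our first lemma then disposes of all words of weight six or more, so that no list of supports and no coordinate permutation is required. In part $(4)$, one explicit polynomial replaces the Hartmann-Tzeng Bound, and the bound on the length of classical MDS codes used in \cite{CLL} is not needed. This step expresses the classical fact that an elliptic quadric has no three collinear points; Ding {\it et al.} \cite{Ding} obtain more lengths by a longer geometric construction.

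Section \ref{prelim} fixes the notation. Theorems \ref{consta} and \ref{repeated} are proved in Section \ref{bounds}, and Theorem \ref{MDS} in Section \ref{constructions}. We end with a supplement, Proposition \ref{allp}, which removes the congruence condition from Theorem \ref{MDS}$(2)$ when the code is not required to be cyclic.

\section{Preliminaries}\label{prelim}
We regard $c\in\F_q^n$ as the polynomial $\sum_{i=0}^{n-1}c_ix^i$. For $\lambda\in\F_q^*$, a {\it $\lambda$-constacyclic code} is an ideal of $\F_q[x]/\langle x^n-\lambda\rangle$; it is {\it cyclic} if $\lambda=1$. Multiplication by $x$ rotates the support of a codeword by one place, and so preserves both weights. A nonzero constacyclic code $\C$ of dimension $k$ consists of the multiples of degree less than $n$ of its {\it generator polynomial} $g$, a monic divisor of $x^n-\lambda$ of degree $n-k$. Since $g$ is a codeword,
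\begin{equation}\label{upper}
d\leq n-k+1\qquad\hbox{and}\qquad d_p(\C)\leq n-k+2.
\end{equation}

A {\it gap} of a nonzero vector $c$ is a maximal run of cyclically consecutive zeros. Let $L(c)$ be the number of gaps. The pair $(c_i,c_{i+1})$ is nonzero exactly when $c_i\neq0$ or a gap ends at $i$. Hence, as observed in \cite{Cassuto},
\begin{equation}\label{gaps}
w_p(c)=w_H(c)+L(c).
\end{equation}

Fix a divisor $\ell>1$ of $n$. For $f\in\F_q[x]$ and $0\leq j<\ell$, let $f_{[j]}$ be the sum of those terms of $f$ whose exponents are congruent to $j$ modulo $\ell$. We call $f_{[0]},\dots,f_{[\ell-1]}$ the {\it parts} of $f$. The remainder of $f$ modulo $x^\ell-1$ is $\sum_jf_{[j]}(1)x^j$. Two observations about a vector $c$ follow at once.
\begin{itemize}
\item[(A)] If $x^\ell-1$ divides $c$, then every part of $c$ vanishes at $1$, so every nonzero part has at least two terms.
\item[(B)] If $c$ has just one nonzero part, then no two of its nonzero entries are adjacent, so $w_p(c)=2w_H(c)$.
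\end{itemize}

\section{Proofs of Theorems \ref{consta} and \ref{repeated}}\label{bounds}
We begin by counting gaps.

\begin{lem}\label{gaplemma}
Let $c$ be a nonzero word of a constacyclic code of length $n$ and dimension $k$. If $k=1$, then $w_H(c)=n$. If $k\geq2$, then for every integer $w\leq w_H(c)$,
$$
w_p(c)\geq w+\Big\lceil\frac{n-w}{k-1}\Big\rceil;
$$
in particular, $w_p(c)\geq w+2$ if also $w\leq n-k$.
\end{lem}
\begin{proof}
If $c$ had $k$ consecutive zeros, a shift of $c$ would be a nonzero codeword of degree less than $n-k=\deg g$. So each gap has length at most $k-1$, and $n-w_H(c)\leq(k-1)L(c)$. This settles the case $k=1$. For $k\geq2$, (\ref{gaps}) gives
$$
w_p(c)\geq w_H(c)+\frac{n-w_H(c)}{k-1}\geq w+\frac{n-w}{k-1},
$$
because the last expression is nondecreasing in $w$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{consta}.}
As $d<n$, Lemma \ref{gaplemma} shows that $k\geq2$ and
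$$
d_p(\C)\geq d+\Big\lceil\frac{n-d}{k-1}\Big\rceil.
$$
The last term is always at least $1$. It is at least $2$ if $d\leq n-k$, and at least $3$ if $n-d\geq2k-1$. If $d>n-k$, then (\ref{upper}) gives $d=n-k+1$ and $d_p(\C)\leq d+1$. Both parts follow.
\qed

\medskip
The next lemma takes the place of the results of \cite{Cast}.

\begin{lem}\label{equal}
Let $\D$ be a nonzero cyclic code of length $n=\ell p^e$ over $\F_q$, where $\ell>1$ and $\gcd(\ell,p)=1$. If a codeword $c$ of minimum Hamming weight $d$ has $N$ nonzero parts, then each of them has weight $d/N$. In particular, $N$ divides $d$.
\end{lem}
\begin{proof}
Put $Q=p^e$. In $\F_q[x]$, write $c=(x^\ell-1)^tv$ with $t\geq0$ as large as possible. Then $c_{[j]}=(x^\ell-1)^tv_{[j]}$ for all $j$, so $v$ also has $N$ nonzero parts. Its remainder $u=\sum_{i=0}^{\ell-1}u_ix^i$ modulo $x^\ell-1$ therefore satisfies $1\leq w_H(u)\leq N$. Moreover, $u^Q-v^Q=(u-v)^Q$ is divisible by $(x^\ell-1)^Q=x^n-1$. Thus, for each nonzero part $c_{[j]}$,
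$$
\sum_{i=0}^{\ell-1}u_i^Q\,x^{iQ}c_{[j]}=u^Qc_{[j]}\equiv v^Qc_{[j]}=v^{Q-1}v_{[j]}\,c\pmod{x^n-1}.
$$
The right side is a multiple of $c$, so the left side represents a word of $\D$. Its $i$th summand is $u_i^Q$ times a cyclic shift of $c_{[j]}$, supported in the class $j+iQ$ modulo $\ell$. These classes are distinct since $\gcd(Q,\ell)=1$. The word therefore has weight $w_H(u)\,w_H(c_{[j]})>0$, and
$$
d\leq w_H(u)\,w_H(c_{[j]})\leq N\,w_H(c_{[j]}).
$$
So each of the $N$ nonzero parts has weight at least $d/N$. Their weights add up to $d$, which forces equality.
\end{proof}

\noindent{\bf Proof of Theorem \ref{repeated}.}
In both cases $3\leq d<n-k$, and $k\geq2$ by Lemma \ref{gaplemma}. The same lemma, with $w=d+1$, shows that every codeword of Hamming weight greater than $d$ has pair weight at least $d+3$.

Now let $c$ be a codeword of weight $d$ with $N$ nonzero parts. We have $N\leq\ell<d$ in case $(1)$, and $N\leq d/2$ by (A) in case $(2)$. By Lemma \ref{equal}, $N$ divides the prime $d$. Hence $N=1$, and (B) gives $w_p(c)=2d\geq d+3$.
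\qed

\section{Proof of Theorem \ref{MDS}}\label{constructions}
Consider a cyclic code of length $n$ and dimension at least two whose generator polynomial has degree $r$. By (\ref{upper}), $d_p\leq r+2$. By Lemma \ref{gaplemma} with $w=r$, all codewords of Hamming weight at least $r$ have pair weight at least $r+2$. So the code is an MDS $(n,r+2)_q$-symbol-pair code provided that
\begin{equation}\label{goal}
w_p(c)\geq r+2\quad\hbox{for every codeword $c$ with $0<w_H(c)<r$.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{MDS}.}
$(1)$--$(3)$. For $r=4,5,6$, take the cyclic code of length $3p$ over $\F_p$ generated by
$$
g_4=(x-1)(x^3-1),\qquad g_5=(x-1)g_4,\qquad g_6=(x-\omega)g_5,
$$
respectively. For $r=6$ we assume $p\equiv1\pmod3$ and let $\omega\in\F_p^*$ have order $3$. Each $g_r$ has degree $r$ and divides $(x^3-1)^p=x^{3p}-1$. We form parts with $\ell=3$. Note that the exponents within one part of a codeword are distinct modulo $p$.

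Let $c$ be a codeword with $0<w_H(c)<r$. Since $w_H(c)\leq5$, it has at most two nonzero parts by (A).

\smallskip
Case 1: $c$ has one nonzero part. Let $\mu$ be the multiplicity of $1$ as a root of $g_r$, so that $\mu=2,3,3$ for $r=4,5,6$. Applying $x\frac{d}{dx}$ repeatedly to $c$ and putting $x=1$, we get $\sum_ii^sc_i=0$ for $0\leq s<\mu$. The positions in the support are distinct modulo $p$, so the Vandermonde determinant forces $w_H(c)\geq\mu+1$. By (B), $w_p(c)\geq2\mu+2\geq r+2$.

\smallskip
Case 2: $c$ has two nonzero parts. After a shift, $c=c_{[0]}+c_{[1]}$. By (A), $w_H(c)$ is $4$ or $5$, so $r\geq5$ and at least one part has exactly two terms. Any such part has the form $a(x^i-x^j)$ with $a(i-j)\neq0$ in $\F_p$, and thus has $1$ as a simple root.

If $r=6$, then $1$ and $\omega$ are multiple roots of $c$, whence
$$
0=c'(1)=c_{[0]}'(1)+c_{[1]}'(1),\qquad 0=c'(\omega)=\omega^2c_{[0]}'(1)+c_{[1]}'(1).
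$$
So $1$ is a multiple root of both parts, a contradiction.

If $r=5$, then $w_H(c)=4$. Suppose that $w_p(c)\leq6$. By (\ref{gaps}), the support consists of at most two runs. Since $c_{[2]}=0$, these must be $\{i,i+1\}$ and $\{j,j+1\}$ with $i\equiv j\equiv0\pmod3$. Then $c=(a+bx)(x^i-x^j)$ by (A). This has $1$ as a root of multiplicity at most two, whereas $(x-1)^3$ divides $g_5$. Hence (\ref{goal}) holds for all three codes.

\medskip
$(4)$. Choose $\alpha\in\F_{q^2}^*$ of order $n$. The elements $1,\alpha,\alpha^q,\alpha^{q+1}$ are distinct, since $n>q+1$, and they are permuted by $y\mapsto y^q$. They are therefore the roots of a monic quartic divisor of $x^n-1$ in $\F_q[x]$, which generates a cyclic code of dimension $n-4\geq3$. Every codeword $c$ satisfies $\sum_mc_mF(\alpha^m)=0$ for all $F$ in the $\F_{q^2}$-span of $1,X,X^q,X^{q+1}$.

Suppose that $c$ vanishes outside three distinct positions $h,i,j$. The polynomial
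$$
F(X)=(X-\alpha^i)(X-\alpha^j)^q=(X-\alpha^i)(X^q-\alpha^{jq})
$$
lies in that span, and its only roots are $\alpha^i$ and $\alpha^j$. Hence $c_h=0$, and by symmetry $c=0$. No nonzero codeword has weight less than $4$, so (\ref{goal}) holds with $r=4$.
\qed

\medskip
This completes the proofs of the three theorems. The element $\omega$ was used only to relate the first derivatives of the parts. If we impose such a relation directly, no cube root of unity is needed. The constructions of length $3p$ and pair distance eight listed in \cite{Zheng,Zhao} all assume $p\equiv1\pmod3$, so we record the outcome.

\begin{Proposition}\label{allp}
For every prime $p\geq5$ there is a linear MDS $(3p,8)_p$-symbol-pair code.
\end{Proposition}
\begin{proof}
For $c\in\F_p^{3p}$ and $j=0,1,2$, put $S_j=\sum ic_i$ and $T_j=\sum i^2c_i$, where both sums run over $i\equiv j\pmod3$. Let $\C$ be defined by the six linear equations
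$$
c_{[0]}(1)=c_{[1]}(1)=c_{[2]}(1)=0,\qquad S_0=S_1=S_2,\qquad T_0+T_1-2T_2=2S_0.
$$
Then $|\C|\geq p^{3p-6}$, so by (\ref{singleton}) it suffices to prove $d_p(\C)\geq8$. Suppose that $0\neq c\in\C$ and $w_p(c)\leq7$. By (\ref{gaps}), either $w_H(c)\leq5$ or the support consists of six consecutive positions. No part has exactly one term, and a part $c_{[j]}=a(x^h-x^i)$ with two terms has $S_j=a(h-i)\neq0$ and $T_j=(h+i)S_j$.

If $S_0=0$, every nonzero part has at least three terms. Six consecutive positions meet each class only twice, so $w_H(c)\leq5$ and there is just one nonzero part $c_{[j]}$. The last equation gives $T_j=0$. As in Case 1 above, $w_H(c)\geq4$ and $w_p(c)\geq8$, a contradiction.

If $S_0\neq0$, all three parts are nonzero, so the support is $\{i,\dots,i+5\}$ modulo $3p$ for some $i$. The ratios $T_j/S_0$ are then $2i+3$, $2i+5$ and $2i+7$ in some order. The last equation gives $2\in\{0,6,-6\}$ in $\F_p$, which is false for odd $p$.
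\end{proof}

\begin{thebibliography}{99}
\bibitem{Cassuto} Y. Cassuto and M. Blaum, Codes for symbol-pair read channels, {\it IEEE Trans. Inf. Theory} 57 (2011), 8011--8020.

\bibitem{Cast} G. Castagnoli, J. L. Massey, P. A. Schoeller and N. von Seemann, On repeated-root cyclic codes, {\it IEEE Trans. Inf. Theory} 37 (1991), 337--342.

\bibitem{Chee} Y. M. Chee, L. Ji, H. M. Kiah, C. Wang and J. Yin, Maximum distance separable codes for symbol-pair read channels, {\it IEEE Trans. Inf. Theory} 59 (2013), 7259--7267.

\bibitem{CLL} B. Chen, L. Lin and H. Liu, Constacyclic symbol-pair codes: lower bounds and optimal constructions, arXiv:1605.03460, 2016.

\bibitem{Ding} B. Ding, G. Ge, J. Zhang, T. Zhang and Y. Zhang, New constructions of MDS symbol-pair codes, arXiv:1605.08859, 2016.

\bibitem{Kai} X. Kai, S. Zhu and P. Li, A construction of new MDS symbol-pair codes, {\it IEEE Trans. Inf. Theory} 61 (2015), 5828--5834.

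\bibitem{LiGe} S. Li and G. Ge, Constructions of maximum distance separable symbol-pair codes using cyclic and constacyclic codes, arXiv:1608.02687, 2016.

\bibitem{Luo} G. Luo, M. F. Ezerman, S. Ling and X. Pan, New families of MDS symbol-pair codes from matrix-product codes, {\it IEEE Trans. Inf. Theory} 69 (2023), 1567--1587.

\bibitem{MaLuo} J. Ma and J. Luo, MDS symbol-pair codes from repeated-root cyclic codes, arXiv:2012.05050, 2020.

\bibitem{MCJ} J. L. Massey, D. J. Costello and J. Justesen, Polynomial weights and code constructions, {\it IEEE Trans. Inf. Theory} 19 (1973), 101--110.

\bibitem{TangLuo} X. Tang and R. Luo, MDS and AMDS symbol-pair codes constructed from repeated-root codes, arXiv:2206.00462, 2022.

\bibitem{Zhao} L. Zhao, Length bounds and constructions of repeated-root constacyclic MDS symbol-pair codes, arXiv:2612.36445, 2026.

\bibitem{Zheng} X. Zheng, L. Wang and S. Zhu, Several new classes of MDS symbol-pair codes derived from matrix-product codes, arXiv:2401.01619, 2024.

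\bibitem{Zhu} H. Zhu, S. Li, M. Shi, S.-T. Xia and P. Sol\'e, Some bounds on the cardinality of the $b$-symbol weight spectrum of codes, arXiv:2404.02471, 2024.
\end{thebibliography}

\end{document}
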